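\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}

\begin{document}

\title{On $q$-Hankel orthogonality and summation by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koornwinder and Swarttouw proved orthogonality relations of Hansen--Lommel
type and of Hankel type for the third $q$-Bessel function. We prove these
relations, in their full range, straight from the defining series. One
summation by parts shows that the sum in question, suitably normalized, is
unchanged when its argument is multiplied by $q$. It therefore equals its
value at the origin. No generating function, $q$-series summation formula
or double series is needed. The same step gives the $q$-analogue of Graf's
addition formula. From this we obtain the $q$-analogue of the
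Weber--Schafheitlin integral without a connection formula and under fewer
restrictions on the parameters.
\end{abstract}

\maketitle

\section{Introduction}

The Bessel functions of integer order satisfy the Hansen--Lommel relations
\[
\sum_{k=-\infty}^\infty J_{k+n}(z)\,J_{k+m}(z)=\delta_{nm},
\qquad n,m\in\ZZ
\tag{1.1}
\]
(cf.\ Watson \cite[\S2.5]{Wa}). We are concerned with their analogue for the
$q$-Bessel function of Jackson, Hahn and Exton. Fix $0<q<1$, write
$(a;q)_j:=\prod_{0\le i<j}(1-aq^i)$ for $j=0,1,\dots,\infty$, and put
\[
\Phi(w,x):=\sum_{j=0}^\infty
\frac{(q^jw;q)_\infty}{(q;q)_\infty}\,
\frac{(-1)^j\,q^{j(j-1)/2}\,x^j}{(q;q)_j}
=\frac{(w;q)_\infty}{(q;q)_\infty}\,{}_1\phi_1(0;w;q,x).
\tag{1.2}
\]
The main theorem of Koornwinder and Swarttouw \cite[Proposition 2.6]{KS}
says that, for complex $z$ with $|z|<1$, formula (1.1) remains true when
$J_k(z)$ is replaced by
\[
z^k\,\Phi(q^{k+1},z^2)\qquad\text{or by}\qquad z^k\,\Phi(z^2,q^{k+1}).
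\]
In the first case the sum runs over the order of the $q$-Bessel function. In
the second it runs over the argument, and the result is the inversion formula
for the $q$-Hankel transform.

These relations are implicit in the work of Vaksman and Korogodski\u{\i}
\cite{VK} on the quantum group of plane motions; see also Koelink \cite{Ko}.
They arise as a limit of the orthogonality of the little $q$-Jacobi
polynomials \cite[\S3]{KS}, and they reappear in topology as the quadratic
identity for the tetrahedron index (cf.\ Celoria \cite{Ce}). The simplest
earlier proof known to us is the original one in \cite[\S2]{KS}. It starts
from Euler's two summation formulas for the $q$-exponentials. A first double
series gives the symmetry of $\Phi$, and a second gives Exton's generating
function \cite{Ex}. A third comes from multiplying two copies of this
generating function on an annulus, after which Laurent coefficients are
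compared.

In \S2 we give a proof which dispenses with both summation formulas and all
three double series. It uses two difference relations which hold term by term
in (1.2), and one summation by parts. The transform pair is recorded in \S3.
In \S4 we treat the two generalizations of the theorem given in
\cite[Propositions 4.1 and 4.2]{KS}. For the second of them,
\cite[Appendix B]{KS} uses a second order $q$-difference equation, the
three-term connection formula for ${}_2\phi_1$, and a discussion of
exceptional parameters. None of these will be needed. The proof of the main
theorem is complete at the end of Proposition 2.2.

Several ingredients are borrowed. The two difference relations are in
Swarttouw's thesis \cite{Sw}; see Koelink and Swarttouw \cite[\S2]{KoS}. The
closest earlier argument that we know is the proof of
\cite[Proposition 3.1]{KoS}. There the same relations and a $q$-integration
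by parts raise the order by one in a $q$-integral over a finite interval, as
a step towards a Lommel type integral. Our observation is that on the full
lattice this step has no boundary terms, and that repeating it indefinitely
evaluates the diagonal and off-diagonal sums together. This imitates the
familiar proof of (1.1) in which the left-hand side is shown to have
derivative zero. Garoufalidis \cite[\S\S3--4]{Ga} takes the two relations as
axioms for the tetrahedron index and obtains a symmetry from uniqueness of
solutions, which is also the idea of our Proposition 2.1. Iterating a
$q$-difference equation towards the origin is a classical device
(cf.\ Gasper and Rahman \cite[\S1.3]{GR}).

The notation ${}_r\phi_s$ is that of \cite{GR}. Sums over $k$ will always run
over $\ZZ$, and removable singularities are understood to be removed.

\section{Difference relations, symmetry and orthogonality}

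The series (1.2) converges uniformly on compact subsets of $\CC^2$, so $\Phi$
is entire. It satisfies
\begin{align*}
\Phi(qw,x)-\Phi(w,x)&=w\,\Phi(qw,qx),\tag{2.1}\\
\Phi(w,qx)-\Phi(w,x)&=x\,\Phi(qw,qx).\tag{2.2}
\end{align*}
Indeed, on comparing coefficients of powers of $x$, these reduce to
$(q^jw;q)_\infty=(1-q^jw)(q^{j+1}w;q)_\infty$ and
$(q;q)_{j+1}=(1-q^{j+1})(q;q)_j$, respectively.

\begin{proposition}
For all $w,x\in\CC$ we have $\Phi(w,x)=\Phi(x,w)$.
\end{proposition}

\begin{proof}
The difference $\Phi(w,x)-\Phi(x,w)$ also satisfies (2.1) and (2.2), and it
vanishes at the origin. If $c\,w^ix^j$ were a nonzero term of least total
degree in its Taylor series, these two equations would give $q^ic=c=q^jc$.
Then $i=j=0$, a contradiction.
\end{proof}

For $k\in\ZZ$ put $F_k(x):=\Phi(q^{k+1},x)$. Formula (2.1) with $w=q^k$ and
formula (2.2) with $w=q^{k+1}$ read
\begin{gather*}
F_k(x)-F_{k-1}(x)=q^k\,F_k(qx),\tag{2.3}\\
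F_k(x)=F_k(qx)-x\,F_{k+1}(qx).\tag{2.4}
\end{gather*}
The factor $(q^{j+k+1};q)_\infty$ in the series for $F_k$ is zero for $j<-k$
and lies between $0$ and $1$ otherwise. Hence, with
$C:=(q;q)_\infty^{-2}\sum_{j\ge0}q^{j(j-1)/2}$,
\[
|F_k(x)|\le C\,|x|^{\max\{0,-k\}},\qquad |x|\le1.
\tag{2.5}
\]

\begin{proposition}[Koornwinder and Swarttouw]
Let $z\in\CC$, $|z|<1$, and $n,m\in\ZZ$. Then
\begin{align*}
\sum_k z^{k+n}\,\Phi(q^{k+n+1},z^2)\;z^{k+m}\,\Phi(q^{k+m+1},z^2)
&=\delta_{nm},\tag{2.6}\\
\sum_k z^{k+n}\,\Phi(z^2,q^{k+n+1})\;z^{k+m}\,\Phi(z^2,q^{k+m+1})
&=\delta_{nm}.\tag{2.7}
\end{align*}
Both series converge absolutely, uniformly on compact subsets of $|z|<1$.
\end{proposition}

\begin{proof}
By Proposition 2.1 the two series have the same terms. By (2.5) we have
$|z^kF_k(z^2)|\le C|z|^{|k|}$. This gives the stated convergence. Since
$F_0(0)=1$, it also shows that the sum $T(z)$ of the series tends to
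$T(0)=\delta_{nm}$ as $z\to0$.

After interchanging $n$ and $m$ if necessary and shifting $k$, we may assume
that $n\le m=0$. For $0<|x|<1$ put
\[
S(x):=\sum_k x^k\,F_k(x)\,F_{k+n}(x).
\]
Then $S(z^2)=z^{|n|}\,T(z)$, so $S(x)\to\delta_{n0}$ as $x\to0$. Apply (2.4),
sum by parts, and apply (2.3):
\begin{align*}
S(x)&=\sum_k x^k\,F_k(x)\,\bigl(F_{k+n}(qx)-x\,F_{k+n+1}(qx)\bigr)\\
&=\sum_k x^k\,\bigl(F_k(x)-F_{k-1}(x)\bigr)\,F_{k+n}(qx)=S(qx).
\end{align*}
The middle step splits the series into two and shifts $k$ in the second. This
is allowed because, by (2.5), both have terms $O(|x|^{|k|})$. It follows that
$S(x)=\lim_{N\to\infty}S(q^Nx)=\delta_{n0}$, and hence $T(z)=\delta_{n0}$.
\end{proof}

\section{The $q$-Hankel transform pair}

For $|z|<1$ put $h_k:=z^k\,\Phi(z^2,q^{k+1})$ and
$(Hf)(n):=\sum_k h_{k+n}\,f(k)$. Because $\sum_k|h_k|<\infty$, the operator
$H$ is bounded on $\ell^p(\ZZ)$ for $1\le p\le\infty$, and the two summations
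in $H^2f$ may be interchanged. Thus (2.7) says that $H^2$ is the identity.
For real $z$ the matrix of $H$ is real and symmetric, so $H$ is unitary on
$\ell^2(\ZZ)$.

Now take $q^2$ as the base and let $z=q^{\alpha+1}$ with $\alpha>-1$. Then
$h_k=q^k\,J_\alpha(q^k;q^2)$, where
\[
J_\alpha(t;q^2):=t^\alpha\,
\frac{(q^{2\alpha+2};q^2)_\infty}{(q^2;q^2)_\infty}\,
{}_1\phi_1(0;q^{2\alpha+2};q^2,q^2t^2).
\]
On applying $H$ to the sequence $k\mapsto q^kf(q^k)$ we find that the
transform
\[
g(q^n)=\sum_k q^{2k}\,J_\alpha(q^{k+n};q^2)\,f(q^k)
\tag{3.1}
\]
is its own inverse on the functions with $\sum_k q^{2k}|f(q^k)|^2<\infty$,
and that it preserves this sum. This is the pair \cite[(3.4)]{KS}. The
$q$-cosine and $q$-sine pairs \cite[(5.5)]{KS} are its cases $\alpha=-1/2$
and $\alpha=1/2$, in a different normalization.

\section{The $q$-analogues of the formulas of Graf and Weber--Schafheitlin}

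In this section we let the two factors in $S$ have different arguments. For
$a,b\in\CC$, $n\in\ZZ$ and $|u|<1$ put
\[
W_n(u)=W_n(u;a,b):=\sum_k u^k\,F_k(au)\,F_{k+n}(bu).
\tag{4.1}
\]
As in (2.5) we have $|F_k(au)|\le C_a|u|^{\max\{0,-k\}}$, where
$C_a:=(q;q)_\infty^{-2}\sum_{j\ge0}q^{j(j-1)/2}|a|^j$. So the $k$th term of
(4.1) is bounded by
\[
C_a\,C_b\,|u|^{\max\{0,k\}+\max\{0,-k-n\}}.
\]
Hence the series converges absolutely, $W_n$ is analytic for $|u|<1$, and
$W_n(0)=\delta_{n0}$ for $n\le0$.

A shift of $k$, followed by (2.3) and (2.4), gives
\begin{align*}
W_n(u)-u\,W_{n+1}(u)
&=\sum_k u^k\,\bigl(F_k(au)-F_{k-1}(au)\bigr)\,F_{k+n}(bu)\\
&=\sum_k (qu)^k\,F_k(qau)\,F_{k+n}(bu)\\
&=W_n(qu)-bu\,W_{n+1}(qu).
\end{align*}
For the coefficient $c_{n,j}$ of $u^j$ in $W_n(u)$ this means that
$(1-q^j)\,c_{n,j}=(1-bq^{j-1})\,c_{n+1,j-1}$ when $j\ge1$. Therefore
\[
c_{n,j}=\frac{(b;q)_j}{(q;q)_j}\,W_{n+j}(0).
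\tag{4.2}
\]
It remains to find $W_l(0)$ for $l>0$. A shift of $k$ in (4.1) shows that
$u^l\,W_l(u;a,b)=W_{-l}(u;b,a)$. Take the coefficient of $u^l$, using (4.2)
on the right-hand side. The result is $W_l(0;a,b)=(a;q)_l/(q;q)_l$, and we
have proved:

\begin{proposition}
For $a,b\in\CC$, $n\in\ZZ$ and $|u|<1$,
\[
W_n(u;a,b)=\sum_{j=\max\{0,-n\}}^\infty
\frac{(b;q)_j\,(a;q)_{n+j}}{(q;q)_j\,(q;q)_{n+j}}\,u^j.
\tag{4.3}
\]
\end{proposition}

For nonzero $s,x,y$ with $|sxy|<1$ substitute
\[
u=sxy,\qquad a=s^{-1}xy^{-1},\qquad b=s^{-1}yx^{-1},
\tag{4.4}
\]
so that $au=x^2$ and $bu=y^2$. After multiplication by $y^n$, formula (4.3)
evaluates $\sum_k s^k\,y^{n+k}F_{n+k}(y^2)\,x^kF_k(x^2)$. This is the
$q$-analogue \cite[(4.5)]{KS} of Graf's addition formula, where the
right-hand side of (4.3) is written as
\[
\frac{(a;q)_n}{(q;q)_n}\,{}_2\phi_1(b,q^na;q^{1+n};q,u)
\quad\text{or}\quad
u^{-n}\,\frac{(b;q)_{-n}}{(q;q)_{-n}}\,{}_2\phi_1(a,q^{-n}b;q^{1-n};q,u),
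\]
according to whether $n\ge0$ or $n<0$.

For the last result we quote the $q$-binomial theorem \cite[(1.3.2)]{GR},
\[
\sum_{l=0}^\infty\frac{(c;q)_l}{(q;q)_l}\,t^l
=\frac{(ct;q)_\infty}{(t;q)_\infty},\qquad c\in\CC,\quad|t|<1.
\tag{4.5}
\]
We use it as in the standard proof of Heine's transformation
\cite[\S1.4]{GR}. The simplification comes from applying that argument to
(4.3) itself, for both signs of $n$ at once. Put
$Q:=\{1,q^{-1},q^{-2},\dots\}$.

\begin{proposition}
Let $|u|<1$, $a\ne0$ and $bu\notin Q$. The function
\[
{}_2\phi_1(q/a,u;bu;q,t)=\sum_{l=0}^\infty
\frac{(q/a;q)_l\,(u;q)_l}{(bu;q)_l\,(q;q)_l}\,t^l,\qquad|t|<1,
\]
continues analytically to $t\in\CC\setminus Q$. For every $n\in\ZZ$ with
$q^na\notin Q$,
\[
W_n(u;a,b)=\frac{(a;q)_\infty\,(bu;q)_\infty}{(q;q)_\infty\,(u;q)_\infty}\,
{}_2\phi_1(q/a,u;bu;q,q^na).
\tag{4.6}
\]
\end{proposition}

\begin{proof}
Put
\[
f(t):=\sum_{j=0}^\infty\frac{(b;q)_j}{(q;q)_j}\,u^j\,
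\frac{(q^{j+1}t/a;q)_\infty}{(q^jt;q)_\infty}.
\]
The last quotient is analytic on $\CC\setminus Q$ and tends to $1$ as
$j\to\infty$, uniformly on compact sets. So $f$ is analytic on
$\CC\setminus Q$. For $|t|<1$, expand this quotient by (4.5) and then sum
over $j$ by (4.5). The double series converges absolutely, and we get
\[
f(t)=\sum_{l=0}^\infty\frac{(q/a;q)_l}{(q;q)_l}\,t^l\,
\frac{(q^lbu;q)_\infty}{(q^lu;q)_\infty}
=\frac{(bu;q)_\infty}{(u;q)_\infty}\,{}_2\phi_1(q/a,u;bu;q,t).
\]
This provides the continuation. If $q^na\notin Q$ and $j\ge0$, then
\[
\frac{(a;q)_\infty}{(q;q)_\infty}\,
\frac{(q^{n+j+1};q)_\infty}{(q^{n+j}a;q)_\infty}
=\begin{cases}
(a;q)_{n+j}/(q;q)_{n+j}&\text{if }n+j\ge0,\\
0&\text{if }n+j<0.
\end{cases}
\]
So (4.3) says that $W_n(u)=(a;q)_\infty\,f(q^na)/(q;q)_\infty$, which is
(4.6).
\end{proof}

In (4.6) replace $n$ by $n-m$, substitute (4.4) and multiply by
$s^{-m}y^{n-m}$. With Proposition 2.1 and a shift of $k$ we arrive at the
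$q$-analogue of the Weber--Schafheitlin integral:
\begin{multline*}
\sum_k s^k\,y^{n+k}\,\Phi(y^2,q^{n+k+1})\;x^{m+k}\,\Phi(x^2,q^{m+k+1})\\
=s^{-m}y^{n-m}\,
\frac{(s^{-1}xy^{-1};q)_\infty\,(y^2;q)_\infty}
{(sxy;q)_\infty\,(q;q)_\infty}\\
\times{}_2\phi_1(qsx^{-1}y,\,sxy;\,y^2;\,q,\,q^{n-m}s^{-1}xy^{-1}).
\tag{4.7}
\end{multline*}
It holds whenever $0<|sxy|<1$, $y^2\notin Q$ and
$q^{n-m}s^{-1}xy^{-1}\notin Q$. This is the first evaluation in
\cite[Proposition 4.2]{KS}. The second follows by interchanging $(x,m)$ with
$(y,n)$, which does not change the left-hand side.

\begin{remark}
In \cite{KS} formula (4.7) is stated under the further assumptions
$x^2\notin Q$ and $s^{-1}xy^{-1}\notin Q$. The proof above shows that both
can be dropped. The equality of the two evaluations, which
\cite[Lemma B.1]{KS} derives from the connection formula and then uses in the
proof, is here a consequence of the result.
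\end{remark}

\begin{thebibliography}{10}

\bibitem{Ce}
D. Celoria, \emph{A note on the tetrahedral index and the Hahn--Exton
$q$-Bessel function}, arXiv:2510.26079.

\bibitem{Ex}
H. Exton, \emph{$q$-Hypergeometric functions and applications},
Ellis Horwood, Chichester, 1983.

\bibitem{Ga}
S. Garoufalidis, \emph{The 3D index of an ideal triangulation and angle
structures} (with an appendix by S. Zwegers), arXiv:1208.1663.

\bibitem{GR}
G. Gasper and M. Rahman, \emph{Basic hypergeometric series},
Cambridge University Press, 1990.

\bibitem{Ko}
H. T. Koelink, \emph{The quantum group of plane motions and the Hahn--Exton
$q$-Bessel function}, Duke Math. J. \textbf{76} (1994), 483--508.

\bibitem{KoS}
H. T. Koelink and R. F. Swarttouw, \emph{On the zeros of the Hahn--Exton
$q$-Bessel function and associated $q$-Lommel polynomials},
J. Math. Anal. Appl. \textbf{186} (1994), 690--710; arXiv:math/9703215.

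\bibitem{KS}
T. H. Koornwinder and R. F. Swarttouw, \emph{On $q$-analogues of the Fourier
and Hankel transforms}, Trans. Amer. Math. Soc. \textbf{333} (1992),
445--461. We refer to the corrected version, arXiv:1208.2521.

\bibitem{Sw}
R. F. Swarttouw, \emph{The Hahn--Exton $q$-Bessel function}, Ph.D. thesis,
Delft University of Technology, 1992.

\bibitem{VK}
L. L. Vaksman and L. I. Korogodski\u{\i}, \emph{An algebra of bounded
functions on the quantum group of the motions of the plane, and $q$-analogues
of Bessel functions}, Soviet Math. Dokl. \textbf{39} (1989), 173--177.

\bibitem{Wa}
G. N. Watson, \emph{A treatise on the theory of Bessel functions}, 2nd ed.,
Cambridge University Press, 1944.

\end{thebibliography}

\end{document}
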